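\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{O'Neil's Period-Index Problem on an Arbitrary Elliptic Curve}
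\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$. To a homogeneous space under $E$ of period $n$ and index $nl$ we attach the least order $m$ of the period-index obstruction of a lift to $H^1(K,E[n])$. O'Neil asked whether $m=l$, and Shang and Niu found examples with $(n,l,m)=(8,2,8)$ over $\Q(\zeta_8)$. For every $E/K$ we give a necessary and sufficient local criterion for a triple $(n,l,m)$ to occur, and we list the possible pairs $(l,m)$ explicitly. In particular, O'Neil's question has a positive answer for $E$ if and only if $E(K)=0$. For $K=\Q$ and odd $n$, the triple occurs if and only if $l\mid m\mid n$, the integers $l$ and $m$ have the same prime factors, and $E(\Q)$ is infinite or has a point of order $m/l$. We show that this description fails for $n=4$.
\end{abstract}

\maketitle

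\section{Introduction}

Let $K$ be a number field, $G_K$ its absolute Galois group, and $E/K$ an elliptic curve. A homogeneous space $C$ of $E$ has a period $P(C)$, the order of its class $[C]$ in $H^1(K,E)$, and an index $I(C)$, the least positive degree of a $K$-rational divisor on $C$. They satisfy $P(C)\mid I(C)\mid P(C)^2$ \cite{LT}. The two numbers agree over $p$-adic fields \cite{Li}, whereas over $K$ Sharif \cite{Sh} showed that every $E$ has homogeneous spaces of each period and index allowed by these divisibilities.

Suppose that $P(C)=n$. By the Kummer sequence
\[
0\rightarrow E(K)/nE(K)\xrightarrow{\kappa} H^1(K,E[n])\rightarrow H^1(K,E)[n]\rightarrow 0,
\]
the class $[C]$ has lifts $\eta\in H^1(K,E[n])$, and each lift has a period-index obstruction $\Ob(\eta)\in\Br(K)[n]$. Write $m(C)$ for the least order of these obstructions. O'Neil \cite{ON} proved that $I(C)/P(C)\le m(C)$ and asked whether
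\begin{equation}\label{oneil}
I(C)/P(C)=m(C).
\end{equation}
Clark and Sharif \cite[Section 2.4]{CS} observed that \eqref{oneil} holds for squarefree $n$, and restated it as the splitting of an exact sequence of relative Brauer groups. Shang and Niu \cite{SN} gave the first counterexamples. They have $P(C)=8$, $I(C)=16$ and $m(C)=8$, and lie over certain elliptic curves over $\Q(\zeta_8)$ with a point of order $8$.

We determine how \eqref{oneil} can fail on an arbitrary elliptic curve. Define the \emph{type} of $C$ to be
\[
(n,l,m)=\bigl(P(C),\ I(C)/P(C),\ m(C)\bigr).
\]
Let $e$ be the exponent of $E(K)$, with $e=0$ if $E(K)$ is infinite. Call a triple of positive integers $(n,l,m)$, with $n\ge2$, \emph{admissible} for $E/K$ if
\[
l\mid m\mid n,\qquad l\text{ and }m\text{ have the same prime factors},\qquad (m/l)\mid e.
\]
Say that it is \emph{realized} if, for every finite set $S$ of places, $E$ has infinitely many homogeneous spaces $C$ of period $n$ and index $nl$ such that $C(K_v)\ne\emptyset$ for $v\in S$ and the obstruction of every lift of $[C]$ has order exactly $m$.

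\begin{theorem}\label{main}
Let $E$ be any elliptic curve over any number field $K$.
\begin{enumerate}
\item The type of every nontrivial homogeneous space of $E$ is admissible.
\item There is an integer $c=c(E/K)\ge1$ such that every admissible triple $(n,l,m)$ with $\gcd(c,m/l)=1$ or $c\mid(n/m)$ is realized.
\end{enumerate}
Thus the pairs $(I(C)/P(C),m(C))$ are exactly the pairs $(l,m)$ with the same prime factors such that $l\mid m\mid le$. In particular, \eqref{oneil} holds for all homogeneous spaces of $E$ if and only if $E(K)=0$.
\end{theorem}

The case $m=l$ recovers Sharif's theorem over number fields. The next theorem shows that the restriction on the period can often be removed, but not always.

\begin{theorem}\label{explicit}
A triple $(n,l,m)$ admissible for $E/K$ is realized in each of the following cases.
\begin{enumerate}
\item $K=\Q$, and either $m/l$ is odd or $16\mid(n/m)$.
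\item $m/l$ is prime to $6$, and either $E(K)$ is finite or $m/l$ is squarefree.
\item $E(K)$ is infinite, and the image of $G_K$ in $\Aut(T_pE)$ contains $-1$ for every prime $p\mid(m/l)$. Every elliptic curve over $K$ has a quadratic twist satisfying these conditions for all $p$.
\end{enumerate}
On the other hand, $(4,2,4)$ is admissible for the curve $y^2=x^3-42x^2+5625x$ over $\Q$, and no homogeneous space of this curve has that type.
\end{theorem}

By (i), the types of odd period on any elliptic curve over $\Q$ are exactly the admissible ones. By (iii), for every $K$ and every $j\in K$, a single curve with invariant $j$ realizes all the types that occur over any number field.

Both theorems are deduced from Theorem \ref{criterion}, which has no hypothesis on $E$, $K$ or $n$. It gives a necessary and sufficient condition for a subgroup of $\Z\oplus E(K)$ to be the Picard group of a homogeneous space of period $n$. The condition involves only the finite extension $K([n]^{-1}E(K))$ and finitely many local cohomology groups. Since the Picard group, as a subgroup, determines the type, the criterion also decides the triples not covered above, although we have no closed formula for them.

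Here is the idea of the proof. We choose local classes whose obstructions and Tate pairings satisfy the required linear relations; the model is the relation $2\Ob(\eta)=T(P,\eta)$ of \cite{SN}. Poitou--Tate duality gives a global class with the same ramification, but with no control of its obstruction at the ramified places. We correct all these places at once by ramifying at two more places, one for each vector of a basis of $E[n]$. The second also corrects the first, and the reciprocity law corrects the second.

Pairs of auxiliary primes, and primes at which $E(K)$ becomes divisible, are used in \cite{CS,Sh}. For other local-global principles of a related kind, see Demeio \cite{De} on homogeneous spaces with finite solvable stabilizers, and Antieau, Auel and Scavia \cite[Theorem 1.3]{AAS} on genus one curves in a given Severi--Brauer variety whose prescribed Jacobian has large Galois image. We do not use these results.

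\subsection{Organization of the paper}
Section 2 collects the local and global properties of the obstruction map that we need. Section 3 constructs the cohomology classes and proves the criterion. Section 4 deduces Theorems \ref{main} and \ref{explicit}. The appendix contains a rank computation.

\section{On the obstruction map and duality}

Fix $E/K$ and $n\ge2$, and put
\[
M=E[n],\qquad \Lambda=\Z\oplus E(K).
\]
Let $S$ be any finite set of places containing the Archimedean places, the places dividing $n$, and the places of bad reduction. We use the same letter for a cohomology class and a cocycle representing it.

\subsection{The obstruction map and the Picard group}
We recall some facts from \cite[Section 4]{ON} and \cite[Section 2]{CS}. Let $k\supset K$ be a field. A homogeneous space $C/k$ gives an exact sequence
\[
0\rightarrow\Pic(C)\rightarrow H^0(k,\Pic(C_{\overline k}))\xrightarrow{\delta_C}\Br(k),
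\]
and the image of $\delta_C$ is killed by the index of $C$. The group $H^1(k,M)$ classifies pairs $(C,D)$ with $D$ a rational divisor class of degree $n$, and $\Ob(C,D)=\delta_C(D)\in\Br(k)[n]$. Adding $\kappa(x)$, for $x\in E(k)$, replaces $(C,D)$ by $(C,D+x)$. Finally,
\begin{equation}\label{quad}
\Ob(\kappa(x))=0,\qquad \Ob(\xi+\eta)=\Ob(\xi)+\Ob(\eta)+T(\xi,\eta),
\end{equation}
where the symmetric pairing $T$ is the cup product followed by the Weil pairing $e_n$.

For $\eta\in H^1(k,M)$ define
\[
\delta_\eta:\Lambda\rightarrow\Br(k)[n],\quad (j,x)\mapsto j\Ob(\eta)+T(\kappa(x),\eta),\qquad N(\eta)=\ker\delta_\eta .
\]
For a subgroup $N$ with $n\Lambda\subset N\subset\Lambda$, let $l(N)$ be the least $j>0$ such that $(j,x)\in N$ for some $x$. Let $m(N)$ be the least order in $\Lambda/N$ of an element $(1,x)$.

\begin{proposition}\label{type}
Let $C/K$ have period $n$, and let $\eta=(C,D)$ be a lift of $[C]$. Then $(j,x)\mapsto jD+x$ identifies $\Lambda$ with $H^0(K,\Pic(C_{\overline K}))$ and $N(\eta)$ with $\Pic(C)$. The obstructions of the lifts of $[C]$ are the classes $\delta_\eta(1,x)$. The type of $C$ is $(n,l(N(\eta)),m(N(\eta)))$, and it is admissible.
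\end{proposition}

\begin{proof}
The degree of a rational divisor class is a multiple of the period, which gives the first identification. By \eqref{quad},
\[
\delta_C(x)=\Ob(\eta+\kappa(x))-\Ob(\eta)=T(\kappa(x),\eta),
\]
so $\delta_C$ becomes $\delta_\eta$. This proves everything except admissibility.

Let $B_0=\delta_\eta(0\oplus E(K))$, and choose $\alpha\in\Ob(\eta)+B_0$ of least order $m$. Its order modulo $B_0$ is $l=I(C)/n$, so $l\mid m\mid n$. If $p\nmid l$, the $p$-primary component of $\alpha$ lies in $B_0$, and it vanishes by minimality. The element $l\alpha$ has order $m/l$ and lies in the quotient $B_0$ of $E(K)$, so $(m/l)\mid e$.
\end{proof}

\subsection{The obstruction map at a good place}
Fix a primitive $n$-th root of unity $\zeta\in\overline K$. Define a perfect alternating pairing $\langle-,-\rangle:M\times M\to\frac1n\Z/\Z$ by $e_n(U,R)=\zeta^{\pm n\langle U,R\rangle}$, where the sign is chosen in the proof of Lemma \ref{local}. For $\sigma\in G_K$ put
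\[
M(\sigma)=\{R\in M:\langle(\sigma-1)M,R\rangle=0\}.
\]
If $\sigma\zeta=\zeta^q$, then $M(\sigma)=\{R:\sigma R=qR\}$, by the equivariance of $e_n$.

A \emph{marking} of a place $v\notin S$ consists of a decomposition group at $v$, a Frobenius element $\sigma_v$ in it, and an inertia element $\tau_v$ that multiplies the $n$-th roots of a uniformizer by $\zeta$. For $z\in H^1(K_v,M)$ put $\partial_vz=z(\tau_v)\in M$. For $U\in M$ let $[U]\in H^1(K_v,M)$ be the unramified class with value $U$ at $\sigma_v$.

\begin{lemma}\label{local}
Let $v\notin S$ be a marked place, $z\in H^1(K_v,M)$ and $U\in M$.
\begin{enumerate}
\item The sequence
\[
0\rightarrow M/(\sigma_v-1)M\xrightarrow{[\,\cdot\,]}H^1(K_v,M)\xrightarrow{\partial_v}M(\sigma_v)\rightarrow0
\]
is exact, and $\ker\partial_v=\kappa(E(K_v))$. Hence the homogeneous space of $z$ has period equal to the order of $\partial_vz$.
\item $\inv_vT([U],z)=\langle U,\partial_vz\rangle$.
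\item $\inv_v\Ob(z+[U])=\inv_v\Ob(z)+\langle U,\partial_vz\rangle$, and $\inv_v\Ob(z)\in\langle M,\partial_vz\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence in (i) is the inflation-restriction sequence for the inertia group $I_v$, because $\sigma_v$ acts on tame inertia by the cyclotomic character. At a good place not dividing $n$, the Kummer classes are the unramified classes.

For (ii), recall that $\inv_v$ is obtained from the residue map
\[
H^2(K_v,\mu_n)\rightarrow H^1\bigl(G_{K_v}/I_v,\operatorname{Hom}(I_v,\mu_n)\bigr)
\]
by evaluating at $\sigma_v$ and sending the Kummer character of a uniformizer to $1/n$. Residues commute with cup product by unramified classes. So the residue of $T([U],z)$ sends $\sigma_v$ to the character $\tau\mapsto e_n(U,z(\tau))^{\pm1}$, with a sign that depends only on conventions. Evaluating at $\tau_v$ gives (ii), once this sign is absorbed into $\langle-,-\rangle$.

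The formula in (iii) follows from (i), (ii) and \eqref{quad}. If $\partial_vz$ has order $r$, then the homogeneous space of $z$ has index $r$ by \cite{Li}. Therefore $\inv_v\Ob(z)\in\frac1r\Z/\Z=\langle M,\partial_vz\rangle$.
\end{proof}

\subsection{Global duality}
For a finite set of places $\Sigma\supset S$, let $H_\Sigma\subset H^1(K,M)$ be the finite group of classes unramified outside $\Sigma$. It contains $\kappa(E(K))$. Let $F_\Sigma$ be the smallest extension of $K(M)$ over which all classes of $H_\Sigma$ vanish. It is finite and Galois over $K$, and unramified outside $\Sigma$. Every cocycle with class in $H_\Sigma$ factors through $\Gal(F_\Sigma/K)$. Given $\sigma\in G_K$, the Chebotarev density theorem provides infinitely many places $w$ with a marking such that $\sigma_w=\sigma$ on $F_\Sigma$.

\begin{lemma}\label{PT}
Let $V$ be a finite set of places disjoint from $\Sigma$. Suppose that classes $z_v\in H^1(K_v,M)$, for $v\in\Sigma\cup V$, satisfy
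\[
\sum_{v\in\Sigma\cup V}\inv_vT(y,z_v)=0\qquad(y\in H_\Sigma).
\]
Then there is $\eta\in H_{\Sigma\cup V}$ such that $\eta_v=z_v$ for $v\in\Sigma$ and $\eta_v-z_v$ is unramified for $v\in V$.
\end{lemma}

\begin{proof}
The sum of the local pairings is a perfect pairing on $\bigoplus_{v\in\Sigma\cup V}H^1(K_v,M)$. The image $\mathcal H$ of $H_{\Sigma\cup V}$ is its own annihilator \cite[Theorem I.4.10]{Mi}. Let $\mathcal U$ be the sum of the unramified subgroups at the places of $V$. Each of these is its own local annihilator. Hence $(\mathcal H+\mathcal U)^\perp=\mathcal H\cap\mathcal U^\perp$ is the image of $H_\Sigma$, and $(z_v)\in\mathcal H+\mathcal U$.
\end{proof}

\section{Construction of Classes with Prescribed Picard Group}

A \emph{tame datum} is a triple $d=(\sigma,R,\beta)$ with $\sigma\in G_K$, $R\in M(\sigma)$ and $\beta\in\langle M,R\rangle$. It defines a character of $H^1(K,M)$ and a subgroup of $\Lambda$:
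\[
\lambda_d(y)=\langle y(\sigma),R\rangle,\qquad N(d)=\{(j,x)\in\Lambda:j\beta+\lambda_d(\kappa(x))=0\}.
\]
Let $v\notin S$ be a marked place. By Lemma \ref{local}, each $z\in H^1(K_v,M)$ gives a tame datum $d(z)=(\sigma_v,\partial_vz,\inv_v\Ob(z))$, every tame datum with first entry $\sigma_v$ arises in this way, and
\begin{equation}\label{dictionary}
N(z)=N(d(z)),\qquad \inv_vT(y,z)=\lambda_{d(z)}(y)\quad(y\in H_S).
\end{equation}

For a subgroup $n\Lambda\subset N\subset\Lambda$, let $\mathcal D(N)$ be the set of tame data $d$ with $N(d)\supset N$, and put
\[
N^*=\bigcap_{d\in\mathcal D(N)}N(d),\qquad Y(N)=\bigcap_{d\in\mathcal D(N)}\ker\lambda_d .
\]
Let $F=K([n]^{-1}E(K))$, a finite Galois extension unramified outside $S$. The datum $(\sigma,R,0)$ lies in $\mathcal D(N)$ for all $\sigma\in G_F$ and $R\in M$. Thus
\[
Y(N)\subset H^1(\Gal(F/K),M)\subset H_S,
\]
and both $N^*$ and $Y(N)$ can be computed with $\Gal(F/K)$ in place of $G_K$.

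\begin{theorem}\label{criterion}
For a subgroup $n\Lambda\subset N\subset\Lambda$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N=N(\eta)$ for some $\eta\in H^1(K,M)$.
\item There are classes $z_v\in H^1(K_v,M)$, for $v\in S$, such that
\[
N=N^*\cap\bigcap_{v\in S}N(z_v)\qquad\text{and}\qquad\sum_{v\in S}\inv_vT(y,z_v)=0\quad\text{for all }y\in Y(N).
\]
\item Infinitely many pairwise non-isomorphic homogeneous spaces of period exactly $n$ have a lift $\eta$ with $N(\eta)=N$.
\end{enumerate}
Given classes $z_v$ as in \textup{(b)}, one can require in \textup{(c)} that $\eta_v=z_v$ for all $v\in S$. In particular, $(n,l,m)$ is the type of a homogeneous space of $E$ if and only if one of the finitely many $N$ with $l(N)=l$ and $m(N)=m$ satisfies \textup{(b)}.
\end{theorem}

The main step is the following lemma, which changes a class at many places at the cost of one new ramified place.

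\begin{lemma}\label{oneprime}
Let $V$ be a finite set of marked places outside $S$, let $Q\in M$, and let $a_v\in\Z$ for $v\in V$. There are infinitely many marked places $w\notin S\cup V$, split completely in $F_S$, for which some $\theta\in H_{S\cup\{w\}}$ satisfies
\[
\theta_v=0\quad(v\in S),\qquad\theta_v=[a_vQ]\quad(v\in V),\qquad\partial_w\theta=Q.
\]
\end{lemma}

\begin{proof}
Put $\rho=\prod_{v\in V}\tau_v^{a_v}\in G_K$, the product taken in any order. Choose $w$ with $\sigma_w=\rho$ on $F_{S\cup V}$. Each $\tau_v$ is trivial on $F_S$, so $w$ splits completely in $F_S$ and
\[
y(\sigma_w)=\sum_{v\in V}a_v\,\partial_vy\qquad(y\in H_{S\cup V}).
\]
Since $M(\sigma_w)=M$, there is a local class $z_w$ with $\partial_wz_w=Q$. For $y\in H_{S\cup V}$, the symmetry of $T$ and Lemma \ref{local}(ii) give
\[
\sum_{v\in V}\inv_vT(y,[a_vQ])+\inv_wT(y,z_w)=\langle Q,y(\sigma_w)\rangle+\langle y(\sigma_w),Q\rangle=0 .
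\]
Now apply Lemma \ref{PT} to the sets $S\cup V$ and $\{w\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (c) implies (a). Assume (a), and take $z_v=\eta_v$. The Brauer--Hasse--Noether theorem gives $N=\bigcap_vN(\eta_v)$. For $v\notin S$ we have $d(\eta_v)\in\mathcal D(N)$, so $N\subset N^*\subset N(\eta_v)$. This proves the first equality in (b). If $y\in Y(N)$, then $\inv_vT(y,\eta)=0$ for $v\notin S$ by \eqref{dictionary}, and the reciprocity law gives the second.

Now assume (b). We construct $\eta$ in three steps.

\emph{Step 1: the local classes.} The character $y\mapsto\sum_{v\in S}\inv_vT(y,z_v)$ of the finite group $H_S$ vanishes on the common kernel $Y(N)$ of the characters $\lambda_d$, $d\in\mathcal D(N)$. So it belongs to the finite group that they generate. Hence there are $d_1,\dots,d_k\in\mathcal D(N)$, not necessarily distinct, with
\begin{equation}\label{balance}
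\sum_{v\in S}\inv_vT(y,z_v)+\sum_{i=1}^k\lambda_{d_i}(y)=0\qquad(y\in H_S).
\end{equation}
Adding $n$ copies of a datum to the list preserves \eqref{balance}, so we may also assume that $\bigcap_iN(d_i)=N^*$. Write $d_i=(\sigma_i,R_i,\beta_i)$. Choose distinct marked places $v_i\notin S$ with $\sigma_{v_i}=\sigma_i$ on $F_S$, and local classes $z_{v_i}$ with $d(z_{v_i})=(\sigma_{v_i},R_i,\beta_i)$. Put $V=\{v_1,\dots,v_k\}$. By \eqref{dictionary},
\begin{equation}\label{meet}
\bigcap_{v\in S\cup V}N(z_v)=N.
\end{equation}
By \eqref{dictionary}, \eqref{balance} and Lemma \ref{PT}, there is $\eta_0\in H_{S\cup V}$ that equals $z_v$ at every $v\in S$ and satisfies
\[
z_v=(\eta_0)_v+[a_vQ_1+b_vQ_2]\qquad(v\in V).
\]
Here $(Q_1,Q_2)$ is a fixed basis of $M$, and $a_v,b_v\in\Z$.

\emph{Step 2: two auxiliary places.} Lemma \ref{oneprime}, applied to $V$, $Q_1$ and $(a_v)$, gives a place $w_1$ and a class $\theta_1$. Put $\eta_1=\eta_0+\theta_1$, so that $\partial_{w_1}\eta_1=Q_1$. As $\langle Q_2,Q_1\rangle$ generates $\frac1n\Z/\Z$, Lemma \ref{local}(iii) gives an integer $b_{w_1}$ with
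\[
\Ob\bigl((\eta_1)_{w_1}+[b_{w_1}Q_2]\bigr)=0.
\]
Apply Lemma \ref{oneprime} again, to $V\cup\{w_1\}$, $Q_2$ and $(b_v)$, to obtain $w_2$ and $\theta_2$. Set $\eta=\eta_1+\theta_2$.

\emph{Step 3: calculation of the obstruction.} We have $\eta_v=z_v$ for $v\in S\cup V$. At $w_1$ the class $\Ob(\eta)$ vanishes, and so does $\kappa(E(K))$, because $w_1$ splits completely in $F_S$. Thus $N(\eta_{w_1})=\Lambda$. Outside $S\cup V\cup\{w_1,w_2\}$ the class $\eta$ is unramified, and again $N(\eta_v)=\Lambda$. With \eqref{meet} this gives
\[
\bigcap_{v\ne w_2}N(\eta_v)=N.
\]
A Brauer class that vanishes at all places but one is zero, so $N(\eta)=N$.

Let $C$ be the homogeneous space of $\eta$. Since $\partial_{w_1}\eta=Q_1$ has order $n$, the period of $C$ is $n$ over $K_{w_1}$, hence also over $K$. There are infinitely many choices of $w_1$, while a given curve has points over almost all completions. So we obtain infinitely many non-isomorphic curves. The last assertion of the theorem follows from Proposition \ref{type}.
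\end{proof}

\section{Proof of Theorems \ref{main} and \ref{explicit}}

\subsection{Reduction to one Galois element}
Let $p$ be a prime, and let $a,b$ be integers with
\begin{equation}\label{ab}
1\le b<a,\qquad p^b\mid e.
\end{equation}
Let $\TT=T_pE$ be the Tate module and $G$ the image of $G_K$ in $\Aut(\TT)$. For $x\in E(K)$ let $\kappa_x:G_K\to\TT$ be a Kummer cocycle of $x$. For $\sigma\in G_K$ put
\[
W(\sigma)=\TT/\bigl((\sigma-1)\TT+p^a\TT\bigr),
\]
and let $A(\sigma)$ be the image of the homomorphism $E(K)\to W(\sigma)$, $x\mapsto\kappa_x(\sigma)$. Consider the condition
\[
\mathrm H_p(a,b):\quad\text{for some $\sigma\in G_K$, $W(\sigma)$ has exponent $p^a$ and $A(\sigma)$ has exponent $p^b$.}
\]
If $(n,l,m)$ is admissible and $p\mid(m/l)$, then $a=\ord_p(n)$ and $b=\ord_p(m/l)$ satisfy \eqref{ab}. In fact $b<\ord_p(m)\le a$, since $p\mid l$.

\begin{proposition}\label{reduce}
Let $(n,l,m)$ be admissible. If $\mathrm H_p(\ord_p(n),\ord_p(m/l))$ holds for every prime $p\mid(m/l)$, then $(n,l,m)$ is realized.
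\end{proposition}

\begin{proof}
Let $p\mid l$, $a=\ord_p(n)$ and $b=\ord_p(m/l)$. If $b\ge1$, take $\sigma_p$ as in $\mathrm H_p(a,b)$. The characters of $W(\sigma_p)$ of order less than $p^a$ form a proper subgroup, and so do those whose restriction to $A(\sigma_p)$ has order less than $p^b$. Choose a character outside both subgroups. If $b=0$, take $\sigma_p=1$ and any character of $\TT/p^a\TT$ of order $p^a$.

The group $W(\sigma_p)$ is the $p$-primary part of $M/(\sigma_p-1)M$. So the chosen character is $\langle-,R_p\rangle$ for some $R_p\in M(\sigma_p)$ of order $p^a$, and $d_p=(\sigma_p,R_p,p^{-\ord_p(m)})$ is a tame datum. The group $\Lambda/N(d_p)$ is cyclic of order $p^{\ord_p(m)}$ with generator $(1,0)$, and the image of $E(K)$ in it has order $p^b$.

Put $N=\bigcap_{p\mid l}N(d_p)$. There is an isomorphism $\Lambda/N\cong\Z/m\Z$ taking $(1,0)$ to $1$ and $E(K)$ onto $l\Z/m\Z$. Hence $l(N)=l$. Every $(1,x)$ has order $m$ in $\Lambda/N$, because each prime factor of $m$ divides $l$. Finally $N=N^*$, so condition (b) of Theorem \ref{criterion} holds with $z_v=0$, however large $S$ is.
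\end{proof}

\begin{lemma}\label{tower}
Suppose that $A(\sigma)$ has exponent at least $p^b$. If $W(\sigma)$ has exponent $p^a$, or if $p\ge5$, then $\mathrm H_p(a,b)$ holds.
\end{lemma}

\begin{proof}
For $\tau\in G_K$ put $\Phi=1+\tau+\dots+\tau^{p-1}$. Since $\kappa_x(\tau^p)=\Phi\kappa_x(\tau)$, the induced map $\Phi:W(\tau)\to W(\tau^p)$ takes $A(\tau)$ onto $A(\tau^p)$. Its composite with the projection $W(\tau^p)\to W(\tau)$ is multiplication by $p$. So the exponent of $A(\tau^p)$ is that of $A(\tau)$ divided by $1$ or $p$.

For large $i$, the element $\tau=\sigma^{p^i}$ has order $k$ prime to $p$ on $K([p^a]^{-1}E(K))$. Then $k\kappa_x(\tau)=\kappa_x(\tau^k)=0$ in $W(\tau)$, so $A(\tau)=0$. We can therefore choose $\tau=\sigma^{p^i}$ such that $A(\tau)$ has exponent $p^b$ and $A(\tau^p)$ has smaller exponent. It remains to show that $W(\tau)$ has exponent $p^a$. In the first case this is clear, as $W(\sigma)$ is a quotient of $W(\tau)$.

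Let $p\ge5$. We claim that $p\TT\subset\Phi\TT$. Put $u=\tau-1$, so that $\Phi=p(1+uh(u))+u^{p-1}$ for some $h\in\Z[X]$. Decompose $\TT=\TT_0\oplus\TT_1$, with $u$ topologically nilpotent on $\TT_0$ and invertible on $\TT_1$. On $\TT_1$ the operator $\Phi$ is invertible. On $\TT_0$ the Cayley--Hamilton theorem gives $u^2\in p\Z_p[u]$. Hence $u^{p-1}\in pu\Z_p[u]$, and $\Phi$ is $p$ times a unit there. This proves the claim.

If $W(\tau)$ had exponent less than $p^a$, Nakayama's lemma would give $p^{a-1}\TT\subset u\TT$, and hence $p^a\TT\subset\Phi u\TT$. The map $W(\tau)\to W(\tau^p)$ would then be the injection $\Phi:\TT/u\TT\to\TT/\Phi u\TT$. This contradicts the choice of $\tau$.
\end{proof}

\subsection{Scalars and local-global divisibility}
The use of scalars in the next lemma is standard in Kummer theory; see \cite{Ri}.

\begin{lemma}\label{scalars}
Condition $\mathrm H_p(a,b)$ holds in each of the following cases.
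\begin{enumerate}
\item $G$ contains the scalars $1+p^k\Z_p$, where $k\ge1$, and $a\ge b+k$. If $E(K)$ is finite, $a\ge k$ is enough.
\item $-1\in G$, and either $p$ is odd or $E(K)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=K(E[p^a])$. For $\sigma\in G_L$ we have $W(\sigma)=E[p^a]$. By Lemma \ref{tower}, it suffices to show that the image of the Kummer map
\[
E(K)/p^aE(K)\rightarrow\operatorname{Hom}(G_L,E[p^a])
\]
has exponent at least $p^b$. The kernel embeds in $H^1(\Gal(L/K),E[p^a])$, which by Sah's lemma is killed by $s-1$ for every scalar $s\in G$.

If $E(K)$ is infinite, then $E(K)/p^aE(K)$ has exponent $p^a$. So the image has exponent at least $p^{a-k}$ in case (i), and at least $p^{a-1}$ in case (ii). Now let $E(K)$ be finite. In case (ii) the map is injective, and its source has exponent at least $p^b$ by \eqref{ab}. In case (i), take $x\in E(K)$ of order $p^b$, a point $x'$ with $p^ax'=x$, and $\sigma$ acting on $\TT$ as $1+p^a$. Then $\sigma\in G_L$, and $\sigma x'-x'=x$ has order $p^b$.
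\end{proof}

\begin{lemma}\label{five}
Let $p\ge5$. Then $\mathrm H_p(a,b)$ holds if $K=\Q$, if $E(K)$ is finite, or if $b=1$.
\end{lemma}

\begin{proof}
For $p\ge5$, a point of $E(K)$ that lies in $p^jE(K_v)$ for almost all $v$ is known to lie in $p^jE(K)$ in three cases: if $K=\Q$ (\cite{PRV}, \cite[Theorem 24]{LW}), if the point is torsion \cite[Theorem 2]{GR}, and if $j=1$ \cite{DZ}. By \eqref{ab} there is $x\in E(K)$ with $p^{b-1}x\notin p^aE(K)$; if $b=1$, choose $x\notin pE(K)$. In each case of the lemma we obtain a good place $v\nmid p$ with $p^{b-1}x\notin p^aE(K_v)$. By Lemma \ref{local}(i), $A(\sigma_v)$ has exponent at least $p^b$, and Lemma \ref{tower} applies.
\end{proof}

\subsection{The prime $3$ over $\Q$}
Let $K=\Q$, and let $\iota\in G$ be the image of a complex conjugation. If $E$ has complex multiplication by an order in a field $k$, then $g\iota g\iota^{-1}=\det g$ for $g$ in the image of $G_k$. These determinants form a subgroup of index at most $2$ in $\Z_p^\times$. Therefore
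\begin{equation}\label{CM}
(\Z_p^\times)^2\subset G\quad\text{if $E/\Q$ has complex multiplication.}
\end{equation}
Local-global divisibility by powers of $3$ can fail over $\Q$ \cite[Theorem 24]{LW}. However, since $b<a$, we can afford to lose one factor of $3$.

\begin{proposition}\label{three}
If $K=\Q$, then $\mathrm H_3(a,b)$ holds for all $a,b$ as in \eqref{ab}.
\end{proposition}

\begin{proof}
By Lemma \ref{scalars} we may assume that $G$ contains neither $-1$ nor the scalar $4$. By \eqref{CM}, $E$ has no complex multiplication.

\emph{Step 1: the group $G$.} Choose a basis of $\TT$ in which $\iota=\diag(1,-1)$. The subgroup $G_1=\{g\in G:\det g\equiv1\bmod3\}$ contains no involution, so it is a pro-$3$ group, and $G=G_1\rtimes\langle\iota\rangle$. The space $E[3]^{G_1}$ is nonzero and stable under $\iota$, so it contains a coordinate axis. Hence $E$ has a rational $3$-isogeny, and $G_1\subset I_1$ for $(s,t)=(1,3)$ or $(3,1)$, where
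\[
I_1=1+\begin{pmatrix}3\Z_3&s\Z_3\\t\Z_3&3\Z_3\end{pmatrix},\quad
I_2=1+\begin{pmatrix}3\Z_3&3s\Z_3\\3t\Z_3&3\Z_3\end{pmatrix},\quad
I_3=1+\begin{pmatrix}9\Z_3&3s\Z_3\\3t\Z_3&9\Z_3\end{pmatrix}.
\]
Both $I_1/I_2$ and $I_2/I_3$ are isomorphic to $\F_3^2$. For a curve over $\Q$ with a rational $3$-isogeny and without complex multiplication, $[\GL_2(\Z_3):\pm G]\le36$ \cite[Corollary 1.3.1]{RSZ}. Since $[\GL_2(\Z_3):I_1]=16$ and $[\pm G:G_1]=4$, this gives $[I_1:G_1]\le9$.

Let $D$ be the diagonal subgroup of $G_1$, that is, the centralizer of $\iota$. Taking $\iota$-invariants preserves surjections of pro-$3$ groups. So $D$ maps onto $\det G_1=1+3\Z_3$, and onto the image $\overline D$ of $G_1\cap I_2$ in $I_2/I_3$. Now $I_2/I_3$ is the Frattini quotient of the diagonal subgroup of $I_1$, and $4\notin D$. Thus $\overline D$ has order $3$, and the determinant modulo $9$ is injective on it.

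If $G_1$ mapped onto $I_1/I_2$, a commutator would give the nontrivial element $\diag(4,-2)$ of $\overline D$, whose determinant is $1$ modulo $9$. So it does not, and $[I_1:G_1I_3]\ge9$. It follows that $I_3\subset G_1$ and that
\[
G'=(G_1\cap I_2)\langle\iota\rangle=DI_3\langle\iota\rangle
\]
has index $3$ in $G$. As $4\notin G$, the group $\overline D$ is generated by $\diag(4,1)$ or by $\diag(1,4)$.

In particular $1+9\Z_3\subset G$. If $E(\Q)$ is finite, Lemma \ref{scalars}(i) finishes the proof. Assume from now on that $E(\Q)$ is infinite.

\emph{Step 2: a cocycle computation.} Put $X=E[3^\infty]$, with $\iota$-eigenspaces $X^+$ and $X^-$. We claim that a cocycle $\xi:G_\Q\to X$ with $\xi(\sigma)\in(\sigma-1)X$ for all $\sigma$ has class killed by $3$.

Such a cocycle factors through $G$. By corestriction, it suffices to show that it is a coboundary on $G'$. This group is topologically generated by $\iota$, $D$, and
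\[
u=\begin{pmatrix}1&3s\\0&1\end{pmatrix},\qquad \nu(3t),\qquad\text{where }\nu(h)=\begin{pmatrix}1&0\\h&1\end{pmatrix}.
\]
We may assume that $\xi(\iota)=0$, so that $\xi(\iota g\iota)=\iota\xi(g)$. For $g\in D$ this gives $\xi(g)\in(g_{11}-1)X^+$. Hence $\xi|_D$ factors through the procyclic group $\{g_{11}:g\in D\}$, and is the coboundary of an element of $X^+$. Subtracting this coboundary, we have $\xi|_D=0$. Next, $\xi(u)\in X^+$ and $\iota u\iota=u^{-1}$, so $\xi(u)=-\xi(u)$ and $\xi(u)=0$.

Suppose that $\nu(h)\in G'$ and $\diag(1+h,1)\in D$, with $h\ne0$, and let $g=\nu(h)\diag(1+h,1)$. Then $\xi(g)=\xi(\nu(h))$ lies both in $X^-$ and in
\[
(g-1)X=\{(w,(1+h)w):w\in\Q_3/\Z_3\},
\]
so it is zero. Taking $h=9$ proves the claim when $t=3$. Taking $h=3$ proves it when $t=1$ and $\diag(4,1)\in D$. In the remaining case, $t=1$ and $X^+[9]$ is fixed by $\iota$, $D$ and $u$. Since $3\xi(\nu(3))=\xi(\nu(9))=0$, we have $\xi(\nu(3))=(\nu(3)-1)w$ for some $w\in X^+[9]$. Then $\xi|_{G'}$ is the coboundary of $w$.

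\emph{Step 3: conclusion.} Choose $x\in E(\Q)$ not divisible by $3$ modulo torsion. The Kummer map $E(\Q)\otimes\Q_3/\Z_3\to H^1(\Q,X)$ is injective, so the class of $\frac19\kappa_x$ has order $9$. By Step 2, some $\sigma$ satisfies
\[
\kappa_x(\sigma)\notin(\sigma-1)(\TT\otimes\Q_3)+9\TT.
\]
Thus $\kappa_x(\sigma)$ is not divisible by $9$ in the largest torsion-free quotient of $\TT/(\sigma-1)\TT$. Reducing this quotient modulo $3^a$ shows that $W(\sigma)$ has exponent $3^a$ and that $A(\sigma)$ has exponent at least $3^{a-1}\ge3^b$. Lemma \ref{tower} applies.
\end{proof}

\subsection{An admissible triple that does not occur}

\begin{proposition}\label{exception}
Let $E/\Q$ be the curve $y^2=x^3-42x^2+5625x$. The triple $(4,2,4)$ is admissible for $E$, but every homogeneous space $C$ of period $4$ and index $8$ has $m(C)=2$.
\end{proposition}

\begin{proof}
The point $P_0=(0,0)$ has order $2$, so the triple is admissible. The curve $E$ has good reduction outside $\{2,3,5\}$. It is the twist by $-3$ of $E_0:y^2=x^3+14x^2+625x$, on which $4\cdot(5,60)=(0,0)$. We claim that for each odd prime $q$,
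\begin{equation}\label{dichotomy}
P_0\in4E(\Q_q)\quad\text{or}\quad E(\Q_q)\text{ has no point of order }4.
\end{equation}

If $-3$ is a square in $\Q_q$, then $E\cong E_0$ over $\Q_q$, and $P_0\in4E(\Q_q)$.

If $3$ is a square and $-3$ is not, then $q\equiv11\pmod{12}$, and $\#E(\F_q)=2q+2-\#E_0(\F_q)$ is divisible by $8$. The other two points of order $2$ have $x=-3(3\pm4i)^2$ and are not defined over $\F_q$. So the $2$-part of $E(\F_q)$ is cyclic of order at least $8$, and $P_0\in4E(\Q_q)$ by Hensel's lemma.

Suppose that neither $3$ nor $-3$ is a square. The halves of $P_0$ have $(x,y^2)=(75,108\cdot75^2)$ or $(-75,-192\cdot75^2)$, so they are not defined over $\Q_q$. A nonzero point of $2E(\Q_q)$ has square $x$-coordinate, which excludes the other points of order $2$. Hence there is no point of order $4$, and \eqref{dichotomy} is proved.

The last case includes $q=3$, so the $2$-primary torsion of $E(\Q)$ is $\langle P_0\rangle$. The rank is $0$ by Appendix \ref{descent}. Therefore $P_0$ generates $E(\Q)/4E(\Q)$.

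Let $\eta\in H^1(\Q,E[4])$ be a lift of $[C]$. By Proposition \ref{type}, $2\Ob(\eta)$ is a multiple of $T(\kappa(P_0),\eta)$. It thus vanishes at each odd $q$ with $P_0\in4E(\Q_q)$. At the other odd primes, $E(\Q_q)/4E(\Q_q)$ is killed by $2$, and so is its Tate dual $H^1(\Q_q,E)[4]$. By \cite{Li} the index of $C$ over $\Q_q$ divides $2$, so $2\Ob(\eta)$ vanishes there too. It also vanishes at the real place. The reciprocity law now gives $2\Ob(\eta)=0$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is in Proposition \ref{type}. By Serre's open image theorem and its analogue for complex multiplication \cite[Sections 4.4 and 4.5]{Se}, the image of $G_K$ in $\prod_p\Aut(T_pE)$ contains an open subgroup of the scalars $\widehat\Z^\times$. So there are integers $k_p\ge1$, almost all equal to $1$, such that the image in $\Aut(T_pE)$ contains $1+p^{k_p}\Z_p$. Put $c=\prod_pp^{k_p-1}$.

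Let $(n,l,m)$ be as in (ii) and let $p\mid(m/l)$. Under either hypothesis $\ord_p(n/m)\ge k_p-1$. Since $p\mid l$, we get $\ord_p(n)\ge\ord_p(m/l)+k_p$. Lemma \ref{scalars}(i) and Proposition \ref{reduce} prove (ii).

The description of the pairs $(l,m)$ follows on taking $n=2cm$. If $E(K)=0$, then $e=1$ and $m=l$. Otherwise some prime $p$ divides $e$, and $(cp^2,p,p^2)$ is realized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We check the hypothesis of Proposition \ref{reduce}. In case (i), the odd primes are covered by Lemma \ref{five} and Proposition \ref{three}. The $2$-adic image contains $1+32\Z_2$, by \cite[Corollary 1.3]{RZ} if $E$ has no complex multiplication and by \eqref{CM} otherwise. If $m/l$ is even and $16\mid(n/m)$, then $\ord_2(n)\ge\ord_2(m/l)+5$, so Lemma \ref{scalars}(i) applies. Case (ii) follows from Lemma \ref{five}, and case (iii) from Lemma \ref{scalars}(ii).

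To construct the twist in (iii), write $E:y^2=f(x)$ with $f$ monic. Choose finite places $v_1,v_2$ of distinct odd residue characteristics at which $f$ is integral with unit discriminant. Take $t\in K$ with valuation $-1$ at both, and put $d=f(t)$, which has valuation $-3$ at both. The nonzero point $(t,\sqrt d)$ reduces to the origin in two different residue characteristics, so it has infinite order. Hence the twist $dy^2=f(x)$ has infinitely many $K$-points. For any $p$, one of the $v_i$ does not divide $p$, and its inertia group acts on the $p$-adic Tate module of the twist with image $\{\pm1\}$.

The last assertion of the theorem is Proposition \ref{exception}.
\end{proof}

\appendix
\section{A descent certificate}\label{descent}

We show that the curve $E$ of Proposition \ref{exception} has rank $r=0$. The curve and its quotient by $\langle P_0\rangle$ are
\[
E:\ y^2=x\bigl((x-21)^2+72^2\bigr),\qquad E':\ y^2=x(x+192)(x-108).
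\]
Descent by $2$-isogeny \cite[Chapter III]{ST} gives $2^{r+2}=\#\Gamma\cdot\#\Gamma'$. Here $\Gamma\subset\langle-1,3,5\rangle$ and $\Gamma'\subset\langle-1,2,3\rangle$ are the images of $E(\Q)$ and $E'(\Q)$ in $\Q^\times/\Q^{\times2}$ under the $x$-coordinate maps, which send $(0,0)$ to $1$ and $-1$ respectively.

Let $(x,y)\in E(\Q)$ with $x\ne0$. Then $x$ is a quotient of sums of two squares, so $x>0$ and $\ord_3(x)$ is even. If $\ord_5(x)$ is odd, then it is $1$ or $3$, since otherwise $y^2$ would have odd valuation. In both cases $(y/x)^2\equiv-42\equiv3\pmod5$, which is impossible. Hence $\#\Gamma=1$.

Let $(x,y)\in E'(\Q)$ with $\ord_2(x)$ odd. By parity of valuations again, $x=8w$ or $x=32w$ with $w$ a $2$-adic unit. Then
\[
y^2=2^8\,w(w+24)(2w-27)\qquad\text{or}\qquad y^2=2^{12}\,w(w+6)(8w-27).
\]
In both cases the unit factor is $3$ modulo $4$, which is impossible. Hence $\#\Gamma'\le4$, and $r=0$.

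\end{document}
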